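\documentclass[12pt]{article}

\title{Parametrized $\diamondsuit$ principles without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Bcal{\mathcal{B}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Col{\mathrm{Col}}
\newcommand\CH{\mathrm{CH}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\rest{\restriction}
\newcommand\dBor{\diamondsuit_{\mathrm{Bor}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

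\maketitle

\begin{abstract}
Moore, Hru\v{s}\'ak and D\v{z}amonja showed that a proper countable support
iteration of a ground model $\omega_2$-sequence of homogeneous Borel forcing
notions forces $\diamondsuit(A,B,E)$ exactly when it forces
$\<A,B,E\>\leq\omega_1$. We determine whether homogeneity is needed. If there
are infinitely many Woodin cardinals, it is not: the iterands may be any
nontrivial projective forcing notions, chosen in the course of the iteration.
For transitive nep iterands this is true in $\ZFC$. In $L$, however, there is a
single proper Borel forcing notion whose iteration makes every
$\diamondsuit(A,B,E)$ fail.
\end{abstract}

\section{Introduction}

Starting from the weak diamond of Devlin and Shelah \cite{DS}, Moore,
Hru\v{s}\'ak and D\v{z}amonja \cite{MHD} attached a guessing principle to each
Borel invariant. A \emph{Borel invariant} is a triple $(A,B,E)$ of Borel sets
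with $E\subseteq A\times B$, in which each $a\in A$ is related to some $b\in B$
and no $b\in B$ is related to all $a\in A$. Its \emph{evaluation} $\<A,B,E\>$
is the least size of an $X\subseteq B$ such that each $a\in A$ is related to a
member of $X$. The principle reads as follows.
\begin{description}
\item[$\diamondsuit(A,B,E)$] Whenever $F:2^{<\omega_1}\to A$ is Borel on each
$2^\delta$, some $g:\omega_1\to B$ has the property that each
$f\in2^{\omega_1}$ satisfies $F(f\rest\delta)\,E\,g(\delta)$ for stationarily
many $\delta$.
\end{description}
These principles owe much of their usefulness to the next theorem. Call a
forcing notion $\Qcal$ \emph{homogeneous} if it is equivalent to
$\Pcal(2)^+\times\Qcal$, that is, to the lottery sum of two copies of itself.

\begin{thm}\cite[Theorem 6.6]{MHD}\label{old}
Let $\<\Qcal_\alpha:\alpha<\omega_2\>$ be a sequence of homogeneous Borel
forcing notions whose countable support iteration $\Pcal$ is proper. For a
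Borel invariant $(A,B,E)$, $\Pcal$ forces $\diamondsuit(A,B,E)$ if and only if
it forces $\<A,B,E\>\leq\omega_1$.
\end{thm}

The conclusion has since been strengthened in several ways. Guzm\'an and
Hru\v{s}\'ak \cite{GH} announced versions for much wider classes of definable
maps $F$, Kostana \cite{Kostana} proved one for his strategic diamonds, and
Brian and Dow \cite{BD} proved one for a principle associated with the Laver
property. Finite support iterations were treated by Minami \cite{Minami}. In
the results on countable support iterations, homogeneity has remained a
hypothesis. It is the source of a tree which can be split off from the
iteration, and this tree does the guessing. The splitting also requires that
the choice of the later iterands not depend on the generic branch of the tree,
which excludes general bookkeeping constructions.

Our first result removes both restrictions. A forcing notion is
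\emph{nontrivial} if it has two incompatible conditions.

\begin{thm}\label{main}
Let $\Pcal$ be a countable support iteration
$\<\Pcal_\alpha,\dot\Qcal_\alpha:\alpha<\omega_2\>$ in which each
$\dot\Qcal_\alpha$ is a name for a nontrivial projective forcing notion. Assume
that either
\begin{enumerate}[(a)]
\item each $\dot\Qcal_\alpha$ is forced to be transitive nep, or
\item $\Pcal$ is proper and there are infinitely many Woodin cardinals.
\end{enumerate}
Then $\Pcal$ forces that, for every Borel invariant $(A,B,E)$,
$\diamondsuit(A,B,E)$ holds if and only if $\<A,B,E\>\leq\omega_1$.
\end{thm}

The transitive nep forcing notions include all Suslin c.c.c., Suslin proper and
Suslin$^+$ ones, and hence the usual tree forcings \cite{Kellner}. Part (a)
therefore handles the standard examples in $\ZFC$. One would like to go on and
eliminate the large cardinals from (b), at least in the setting of Theorem
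\ref{old}. Our second result is that this cannot be done, even for a constant
sequence of iterands.

\begin{thm}\label{counter}
Assume $V=L$. There is a Borel forcing notion $\Bcal$ whose countable support
iteration of length $\omega_2$ is proper, adds a real at each step, and forces
that $\diamondsuit(A,B,E)$ fails for every Borel invariant $(A,B,E)$.
\end{thm}

Since $\<2,2,\ne\>=2$, the two theorems together settle the status of the
homogeneity hypothesis.

\begin{cor}
If the existence of infinitely many Woodin cardinals is consistent, then the
statement obtained from Theorem \ref{old} by replacing ``homogeneous'' with
``nontrivial'' is independent of $\ZFC$.
\end{cor}

Section \ref{iter:sec} fixes conventions about iterations and reduces Theorem
\ref{main} to a single guessing principle. Section \ref{nep:sec} contains the
argument which replaces the tree, and proves part (a). Part (b) is proved in
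Section \ref{lc:sec}. Section \ref{L:sec}, which does not depend on Sections
\ref{nep:sec} and \ref{lc:sec}, gives the proof of Theorem \ref{counter}.

Reals are elements of $2^\omega$ and are identified with subsets of $\omega$.
Stronger conditions are smaller, and forcing notions have a largest element.
Borel and projective sets are reinterpreted in extensions by their definitions.
The letter $\theta$ always denotes a sufficiently large regular cardinal.

\section{Projective iterations and $\dBor$}\label{iter:sec}

We regard a real $c$ as specifying two formulas of second order arithmetic, and
write $\Qcal(c)$ for the set of reals and the ordering which they define from
the parameter $c$. The version computed in a transitive model $K$ is
$\Qcal(c)^K$.

\begin{defn}
A \emph{projective iteration} is a countable support iteration
$\<\Pcal_\alpha,\dot\Qcal_\alpha:\alpha<\omega_2\>$, with limit $\Pcal$,
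together with names $\dot c_\alpha$ such that $\Pcal_\alpha$ forces that
$\dot\Qcal_\alpha=\Qcal(\dot c_\alpha)$ and that this is a nontrivial forcing
notion.
\end{defn}

Each coordinate $p(\alpha)$ of a condition is taken to be a name which is
outright forced to be in $\dot\Qcal_\alpha$. The generic filters on $\Pcal$,
$\Pcal_\alpha$ and $\Qcal_\alpha$ are $G$, $G_\alpha$ and $G(\alpha)$. We need
three standard facts (see \cite{Abraham}, \cite{Goldstern}, \cite{PIF}).
\begin{enumerate}
\item[(I1)] A condition $p\in\Pcal_\beta$ is in $G_\beta$ iff
$p(\alpha)[G_\alpha]\in G(\alpha)$ for all $\alpha<\beta$.
\item[(I2)] If the iterands are forced to be proper, then $\Pcal$ is proper, no
real first appears at a stage of uncountable cofinality, and in $V[G_\alpha]$
the quotient is equivalent to the countable support iteration of the remaining
iterands. We call the latter a \emph{tail} of $\Pcal$.
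\item[(I3)] If in addition $\CH$ holds, then $\Pcal$ is $\omega_2$-c.c., $\CH$
holds in $V[G_\alpha]$ for $\alpha<\omega_2$, and each subset of $\omega_1$ in
$V[G]$ lies in one of these models.
\end{enumerate}

Nontriviality is used only to extract one bit from each coordinate. Fix names
$\dot o^0_\alpha,\dot o^1_\alpha$ for incompatible elements of
$\dot\Qcal_\alpha$. Put $\epsilon(\alpha)=1$ if $o^1_\alpha\in G(\alpha)$ and
$\epsilon(\alpha)=0$ otherwise, so that $o^i_\alpha$ forces
$\epsilon(\alpha)=i$.

The idea of treating all invariants at once by guessing a countable ordinal is
taken from \cite{GH}. We use it in the following form.
\begin{description}
\item[$\dBor$] Given Borel sets $S_{\delta,\xi}\subseteq2^\delta$
$(\delta,\xi<\omega_1)$, there is a $g:\omega_1\to\omega_1$ such that for each
$f\in2^{\omega_1}$ there are stationarily many $\delta$ with
\begin{equation}\label{guess}
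f\rest\delta\in S_{\delta,g(\delta)}\quad\text{or}\quad
f\rest\delta\notin\bigcup_{\xi<\omega_1}S_{\delta,\xi}.
\end{equation}
\end{description}

\begin{prop}\label{reduce}
Assume $\dBor$. Then $\diamondsuit(A,B,E)$ is equivalent to
$\<A,B,E\>\leq\omega_1$ for every Borel invariant $(A,B,E)$.
\end{prop}

\begin{proof}
If $\{b_\xi:\xi<\omega_1\}$ witnesses $\<A,B,E\>\leq\omega_1$ and $F$ is given,
apply $\dBor$ to $S_{\delta,\xi}=\{t\in2^\delta:F(t)\,E\,b_\xi\}$. These sets
cover $2^\delta$, so $\delta\mapsto b_{g(\delta)}$ is as required. The converse
is from \cite{MHD}: if $F(t)=\pi(t\rest\omega)$ for a Borel surjection
$\pi:2^\omega\to A$, then the range of a guessing sequence for $F$ witnesses
$\<A,B,E\>\leq\omega_1$.
\end{proof}

Clearly $\diamondsuit$ implies $\dBor$. The next lemma, which is folklore,
therefore disposes of ground models in which $\CH$ fails.

\begin{lem}\label{notCH}
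If $\CH$ fails, then a projective iteration with proper iterands forces
$\diamondsuit$.
\end{lem}

\begin{proof}
By density, every ground model real is
$\<\epsilon(\omega\cdot\xi+n):n<\omega\>$ for some $\xi<\omega_1$. So in
$V[G_{\omega_1}]$ the length of the tail has cofinality $\omega_1$. Work there
with the tail. Fix a continuous increasing sequence
$\<\lambda_\delta:\delta<\omega_1\>$ cofinal in its length, and bijections
$e_\delta:\omega\to\delta$ for infinite $\delta<\omega_1$. Our guess at
$\delta$ is the function $e_\delta(n)\mapsto\epsilon(\lambda_\delta+n)$.

Let $p$ be a condition and let $\dot f,\dot C$ be names for an element of
$2^{\omega_1}$ and a club. Take a countable $M\prec H(\theta)$ containing these
objects, and put $\delta=M\cap\omega_1$. Conditions in $M$ have their support
below $\lambda_\delta$. Hence there are an $M$-generic $q\leq p$ with support
below $\lambda_\delta$ and a $\Pcal_{\lambda_\delta}$-name which $q$ forces to
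equal $\dot f\rest\delta$. Using this name, extend $q$ at the coordinates
$\lambda_\delta+n$ so that the guess at $\delta$ is forced to be
$\dot f\rest\delta$. The resulting condition also forces $\delta\in\dot C$.
\end{proof}

\section{Canonical models without homogeneity}\label{nep:sec}

Our goal in this section is part (a) of Theorem \ref{main}. The value
$g(\delta)$ will be read from the bits $\epsilon(\delta+n)$. If
$\delta=M\cap\omega_1$ for a countable elementary submodel $M$, then these
coordinates lie outside $M$, whereas $f\rest\delta$ is determined by $G\cap M$.
We will show that the coordinates outside $M$ can be prescribed at will without
losing any Borel property which $G\cap M$ can be forced to have. The method is
to use conditions generic over models which are not elementary. It goes back to
Judah and Shelah \cite{JS}, and generic extensions of elementary submodels are
used for this purpose in \cite{nep} and \cite{Kellner}. A related idea,
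obtaining weak diamonds from Borel computations of generic conditions, appears
in \cite{MS}.

\begin{defn}
Let $K$ be a countable transitive model containing $c$. We say that $\Qcal(c)$
is \emph{proper over $K$} if $\Qcal(c)^K\subseteq\Qcal(c)$ and every
$p\in\Qcal(c)^K$ has an extension in $\Qcal(c)$ forcing that the intersection
of the generic filter with $\Qcal(c)^K$ is a $\Qcal(c)^K$-generic filter over
$K$.
\end{defn}

As in \cite{Kellner}, fix a theory $\ZFC^*$ which provably holds in $H(\theta)$
for all large regular $\theta$. A \emph{transitive nep} forcing notion
$\Qcal(c)$ is, by definition, proper over every countable transitive model of
$\ZFC^*$ containing $c$. In particular it is proper. We will not use anything
else about this class.

Suppose that $N\prec H(\theta)$ is countable and contains $\Pcal_\alpha$. A
filter $h\subseteq\Pcal_\alpha\cap N$, possibly in an extension of $V$, is
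\emph{$N$-generic} if it meets each dense subset of $\Pcal_\alpha$ in $N$. We
write $N[h]$ for the corresponding generic extension of the transitive collapse
of $N$, and $\tau[h]$ for the value there of a name $\tau\in N$.

\begin{defn}
A projective iteration is \emph{absolutely proper} if, for every countable
$N\prec H(\theta)$ containing it and every $\alpha\in N\cap\omega_2$,
$\Pcal_\alpha$ forces the following: if $h\subseteq\Pcal_\alpha\cap N$ is
$N$-generic and $\dot c_\alpha[h]=\dot c_\alpha[G_\alpha]$, then
$\dot\Qcal_\alpha$ is proper over $N[h]$.
\end{defn}

\begin{thm}\label{abstract}
Let $\Pcal$ be a projective iteration with proper iterands. If $\CH$ holds,
assume also that all tails of $\Pcal$ are forced to be absolutely proper. Then
$\Pcal$ forces $\dBor$.
\end{thm}

Every $N[h]$ is a model of $\ZFC^*$. So an iteration of transitive nep forcing
notions is absolutely proper, as are its tails, and Theorem \ref{main}(a)
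follows from Theorem \ref{abstract} and Proposition \ref{reduce}. The work is
in the next lemma.

\begin{lem}\label{indep}
Let $\Pcal$ be absolutely proper. Let $M\in N$ be countable elementary
submodels of $H(\theta)$ containing the iteration, let $q\in N$ be
$(M,\Pcal)$-generic, and let $r\in\Pcal$ have support disjoint from $M$. Then
some extension of $r$ forces that there is an $N$-generic
$h\subseteq\Pcal\cap N$ with $q\in h$ and $h\cap M=G\cap M$.
\end{lem}

\begin{proof}
For $\beta\in N\cap(\omega_2+1)$, call $(t,\dot h)$ a
\emph{$\beta$-approximation} if $t\in\Pcal_\beta$, $t(\alpha)=r(\alpha)$ for
all $\alpha\in\beta\setminus M$, $\dot h$ is a $\Pcal_\beta$-name, and $t$
forces:
\begin{enumerate}
\item $\dot h$ is an $N$-generic filter on $\Pcal_\beta\cap N$ containing
$q\rest\beta$;
\item for all $m\in\Pcal\cap M$, $m\rest\beta\in\dot h$ iff
$m\rest\beta\in\dot G_\beta$.
\end{enumerate}
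We prove the following by induction on $\beta\in N\cap(\omega_2+1)$.
\begin{quote}
Let $\gamma\leq\beta$ be in $N$ and let $(t,\dot h)$ be a
$\gamma$-approximation. Let $\dot p$ be a $\Pcal_\gamma$-name such that $t$
forces $\dot p\in\Pcal_\beta\cap N$, $\dot p\leq q\rest\beta$ and
$\dot p\rest\gamma\in\dot h$. Then there is a $\beta$-approximation
$(t',\dot h')$ such that $t'\rest\gamma=t$ and $t'$ forces that $\dot h'$
contains $\dot p$ and restricts to $\dot h$.
\end{quote}
The case $\gamma=0$, $\beta=\omega_2$, $\dot p=\check q$ gives the lemma.
Notice that $t'\leq r$ in this case, because $r$ is trivial on $M$.

Suppose that $\gamma<\beta=\alpha+1$. By the induction hypothesis we may assume
$\gamma=\alpha$. Work in $V[G_\alpha]$ with $t\in G_\alpha$. We will choose
$t'(\alpha)$ and a filter $k$ on $\dot\Qcal_\alpha[h]$ which is generic over
$N[h]$ and contains $p(\alpha)[h]$. Then we put $h'=h*k$, and only clause 2
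needs checking.

If $\alpha\notin M$, put $t'(\alpha)=r(\alpha)$ and let $k\in V[G_\alpha]$ be
any such filter. One exists since $N[h]$ is countable. Clause 2 persists
because every $m\in\Pcal\cap M$ is trivial at $\alpha$.

If $\alpha\in M$, note that for each dense $D\subseteq\Pcal_\alpha$ in $M$, the
set $D\cap M$ belongs to $N$ and is predense below $q\rest\alpha$. So it meets
$h$, and by clause 2 it meets $h\cap G_\alpha$. Consequently every
$\Pcal_\alpha$-name in $M$ for a real has the same value under $h$ as under
$G_\alpha$. This applies to $\dot c_\alpha$, so $\Qcal_\alpha$ is proper over
$N[h]$. Choose $t'(\alpha)\leq p(\alpha)[h]$ forcing that
$k=G(\alpha)\cap\dot\Qcal_\alpha[h]$ is generic over $N[h]$. For
$m\in\Pcal\cap M$ we also have $m(\alpha)[h]=m(\alpha)[G_\alpha]$, and this
condition is in $k$ iff it is in $G(\alpha)$. Thus clause 2 persists.

Now suppose that $\beta>\gamma$ is a limit. Let
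$\gamma=\gamma_0<\gamma_1<\cdots$ be cofinal in $N\cap\beta$ and let $D_n$
$(n<\omega)$ list the dense open subsets of $\Pcal_\beta$ in $N$. Starting with
$(t_0,\dot h_0,\dot p_0)=(t,\dot h,\dot p)$, we construct
$\gamma_n$-approximations $(t_n,\dot h_n)$ and names $\dot p_n$ such that $t_n$
forces $\dot p_n\in\Pcal_\beta\cap N$ and $\dot p_n\rest\gamma_n\in\dot h_n$.
By the genericity of $\dot h_n$, there is a $\Pcal_{\gamma_n}$-name
$\dot p_{n+1}$ which $t_n$ forces to be an extension of $\dot p_n$ in
$D_n\cap N$ whose restriction to $\gamma_n$ is in $\dot h_n$. The induction
hypothesis, applied to $\dot p_{n+1}\rest\gamma_{n+1}$, gives
$(t_{n+1},\dot h_{n+1})$.

Let $t'$ agree with $\bigcup_nt_n$ below $\sup_n\gamma_n$ and with $r$ on the
rest of $\beta$. Its support is countable. Let $\dot h'$ name the filter on
$\Pcal_\beta\cap N$ generated by the $\dot p_n$. Below $t'$, this filter is
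$N$-generic. Its restriction to $\gamma_n$ is $N$-generic and contained in
$h_n$, and so equals $h_n$. Finally, let $m\in\Pcal\cap M$. The support of
$m\rest\beta$ is contained in $\sup_n\gamma_n$. By (I1), applied in $N[h']$,
$m\rest\beta\in h'$ iff $m\rest\gamma_n\in h_n$ for all $n$. The same holds for
$G_\beta$ and the $G_{\gamma_n}$, which gives clause 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
By Lemma \ref{notCH} we may assume $\CH$. By (I3), a sequence of codes for
Borel sets $S_{\delta,\xi}$ in $V[G]$ lies in an intermediate model. Passing to
this model and the corresponding tail, we may assume that the sequence is in
$V$. Fix distinct reals $x_\xi$ $(\xi<\omega_1)$ in $V$. In the extension put
$g(\delta)=\xi$ if $\<\epsilon(\delta+n):n<\omega\>=x_\xi$, and $g(\delta)=0$
if there is no such $\xi$.

Let $p\in\Pcal$ and let $\dot f,\dot C$ be names for an element of
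$2^{\omega_1}$ and a club. We must show that some generic filter containing $p$
makes (\ref{guess}) true at a point of $C$. Take a countable
$M\prec H(\theta)$ containing all these objects, put $\delta=M\cap\omega_1$,
and let $q\leq p$ be $(M,\Pcal)$-generic. Then $q$ forces $\delta\in\dot C$. If
$q$ forces the second alternative of (\ref{guess}), we are done. Otherwise
extend $q$ so that it forces $\dot f\rest\delta\in S_{\delta,\xi}$ for a
particular $\xi$.

Take a countable $N\prec H(\theta)$ containing $M$, $q$ and $\xi$. Let $r$ be
the condition with $r(\delta+n)=\dot o_{\delta+n}^{\,x_\xi(n)}$ which is
trivial elsewhere. Let $G$ contain the extension of $r$ given by Lemma
\ref{indep}, and let $h$ be as in that lemma. Then $g(\delta)=\xi$. Since
$q\in h$, the set $G\cap M=h\cap M$ contains $p$ and meets all dense sets in
$M$. Hence $\delta\in C$ and $f\rest\delta=\dot f[h]\rest\delta$. The model
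$N[h]$ satisfies $\dot f[h]\rest\delta\in S_{\delta,\xi}$, again because
$q\in h$. By the absoluteness of Borel statements,
$f\rest\delta\in S_{\delta,g(\delta)}$.
\end{proof}

\section{$\diamondsuit(A,B,E)$ and large cardinals}\label{lc:sec}

We now show that, in the presence of Woodin cardinals, every proper projective
iteration is absolutely proper. The large cardinals enter only through the
following consequence of the work of Martin, Steel and Woodin. It is stated in
this form in \cite{Zapletal}; see \cite{Steel} for the underlying theory.

\begin{thm}\label{correct}
Let $\lambda$ be a limit of Woodin cardinals and let $K\prec H(\theta)$ be
countable with $\lambda\in K$. Let $W$ be an extension of $V$ by a forcing of
size less than $\lambda$. Let $K'\in W$ be a generic extension of the
transitive collapse of $K$ by a forcing of size less than the image of
$\lambda$. Then $K'$ and $W$ satisfy the same projective statements about reals
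of $K'$.
\end{thm}

\begin{lem}\label{lc}
Assume that there are infinitely many Woodin cardinals. If a projective
iteration $\Pcal$ is proper, then it is absolutely proper and its iterands are
forced to be proper.
\end{lem}

\begin{proof}
Let $\lambda$ be the least limit of Woodin cardinals. All forcing notions in
this proof have size less than $\lambda$. For a sequence $e=\<e_n:n<\omega\>$
of countable sets of reals, let $\Theta(c,p,e)$ be the statement
\[
\text{there is a }q\leq p\text{ in }\Qcal(c)
\text{ below which every }e_n\text{ is predense}.
\]
For each $c$ this is projective. Let $\Col$ denote the forcing which collapses
the power set of the reals to $\omega$ with finite conditions. Fix
$\alpha<\omega_2$. We claim that the following holds in $V[G_\alpha]$.
\begin{enumerate}
\item[$(*)$] For each $p\in\Qcal_\alpha$, $\Col$ forces
$\Theta(c_\alpha,p,\dot e)$, where $\dot e$ enumerates those dense subsets of
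$\Qcal_\alpha$ which exist before the collapse.
\end{enumerate}

The truth of $\Theta$ does not depend on the choice of the enumeration, so it
is decided by the trivial condition of $\Col$. If $(*)$ can fail, there is
therefore a $(t,\dot p)\in\Pcal_{\alpha+1}$ such that $t$ forces that $\Col$
forces $\neg\Theta(\dot c_\alpha,\dot p,\dot e)$. Take a countable
$K\prec H(\theta)$ containing these objects. As a complete suborder of $\Pcal$,
$\Pcal_{\alpha+1}$ is proper, so there is a $(K,\Pcal_{\alpha+1})$-generic
$q\leq(t,\dot p)$. Let $q\rest\alpha\in G_\alpha$. In $V[G_\alpha]$, form a
$\Col$-generic extension $K'$ of the transitive collapse of $K[G_\alpha]$. The
sequence $e$ of $K'$ lists the sets $D\cap K[G_\alpha]$ for dense
$D\subseteq\Qcal_\alpha$ in $K[G_\alpha]$. So $q(\alpha)$ witnesses
$\Theta(c_\alpha,p,e)$ in $V[G_\alpha]$, while this statement is false in $K'$.
This contradicts Theorem \ref{correct}, and $(*)$ is proved.

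Now let $N$ and $h\in V[G_\alpha]$ be as in the definition of absolute
properness, and put $c=c_\alpha$. By Theorem \ref{correct},
$\Qcal(c)^{N[h]}=\Qcal(c)\cap N[h]$, with the same order and the same
incompatibility relation. By elementarity, $(*)$ holds in $N[h]$. Let
$p\in\Qcal(c)^{N[h]}$ and form, in $V[G_\alpha]$, a $\Col$-generic extension of
$N[h]$. It satisfies $\Theta(c,p,e)$, where $e$ lists the dense subsets of
$\Qcal(c)^{N[h]}$ in $N[h]$. By Theorem \ref{correct}, so does $V[G_\alpha]$. A
witness $q\leq p$ forces that $G(\alpha)\cap N[h]$ is an upward closed set of
pairwise compatible elements of $\Qcal(c)^{N[h]}$ meeting all dense sets in
$N[h]$. Such a set is a generic filter. Thus $\Pcal$ is absolutely proper.

Finally, $\lambda$ remains a limit of Woodin cardinals in $V[G_\alpha]$.
Applying Theorem \ref{correct} there, we can repeat the last paragraph with
$N[h]$ replaced by the collapse of any countable elementary submodel of
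$H(\theta)^{V[G_\alpha]}$ containing $c$. So $\Qcal_\alpha$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{lc} the iterands are proper. If $\CH$ holds, then each tail is a
proper projective iteration in a model with infinitely many Woodin cardinals,
and so is absolutely proper by the same lemma. Now apply Theorem
\ref{abstract} and Proposition \ref{reduce}.
\end{proof}

\begin{remark}
Under hypothesis (b) the sets $S_{\delta,\xi}$ may be projective, and hence so
may the invariant and the maps $F\rest2^\delta$. The only change is to use
Theorem \ref{correct} in the last sentence of the proof of Theorem
\ref{abstract}.
\end{remark}

The applications in \cite{MHD} now limit what can be forced by these
iterations, whatever bookkeeping is used. Here is an example.

\begin{cor}
Every iteration as in Theorem \ref{main} forces $\mathfrak t=\omega_1$,
$\mathfrak a=\mathfrak b$ and $\mathfrak u=\mathfrak r$.
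\end{cor}

\begin{proof}
By (I3) and Lemma \ref{notCH}, $\mathfrak c\leq\omega_2$ in the extension. By
\cite[Section 7]{MHD}, the principles $\diamondsuit(2,2,\ne)$,
$\diamondsuit(\mathfrak b)$ and $\diamondsuit(\mathfrak r)$ imply respectively
that $\mathfrak t$, $\mathfrak a$ and $\mathfrak u$ equal $\omega_1$. It
remains to recall that $\mathfrak b\leq\mathfrak a$ and
$\mathfrak r\leq\mathfrak u$.
\end{proof}

\section{$\diamondsuit(A,B,E)$ and constructibility}\label{L:sec}

This section is devoted to Theorem \ref{counter}. We will arrange that every
subset of $\omega_1$ is coded by a real, relative to a fixed almost disjoint
family. Each iterand adds a real $y$ with two tasks. First, $y$ codes all
earlier reals and all subsets of $\omega_1$ which are $\Sigma_1$ in them. In
the end this takes care of every projectively definable subset of $\omega_1$.
Second, $y$ carries a mark which distinguishes the generic reals from all
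others. This makes the generic filter definable, and from that we deduce that
there are no other subsets of $\omega_1$.

Almost disjoint coding is due to Jensen and Solovay \cite{JSol}, and the idea
of a generic real which certifies itself is in the tradition of \cite{JJ}. The
preservation argument follows the pattern of \cite[Chapter XVIII]{PIF}.

From now on the ground model is $L$, and all extensions considered preserve
$\omega_1$. The terms $\Sigma_1$ and $\Delta_1$ refer to definability over
$(H(\omega_1),\in)$. By Shoenfield's theorem, such statements are absolute
between our models. Fix a $\Sigma_1$ formula $\Psi$ such that every subset of
$\omega_1$ which is $\Sigma_1$ in a real has the form $\{\xi:\Psi(x,\xi)\}$ for
some real $x$. Using the canonical well-ordering of $L$, fix a $\Sigma_1$
enumeration of pairwise almost disjoint infinite subsets of $\omega$,
\[
a_{\zeta,\xi}\quad(\zeta,\xi<\omega_1),\qquad b_\xi\quad(\xi<\omega_1).
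\]
For a real $y$, define
\begin{align*}
U(y)&=\{(\zeta,\xi):y\cap a_{\zeta,\xi}\text{ is finite}\},\\
Z(y)&=\{\xi:y\cap b_\xi\text{ is finite}\},\\
R^y(\zeta)&=\{n<\omega:(\zeta,n)\in U(y)\}.
\end{align*}
These are $\Delta_1$ in $y$.

A \emph{block} is a finite partial function from $\omega_1$ to $2^{<\omega}$.
It is \emph{above} $\eta$ if its domain is disjoint from $\eta$.

\begin{lem}\label{ladder}
There is a $\Sigma_1$ sequence of functions $\ell_\delta:\delta\to2^{<\omega}$
in $L$, indexed by the countable limit ordinals, such that:
\begin{enumerate}
\item if $\eta<\delta$, then $\ell_\delta(\xi)=\emptyset$ for all but finitely
many $\xi<\eta$;
\item if $M\prec L_\theta$ is countable, $\delta=M\cap\omega_1$, and
$\Fcal\in M$ is a set of blocks with a member above each $\eta<\omega_1$, then
some member of $\Fcal$ is contained in $\ell_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
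Let $\nu$ be least such that $\delta$ is countable in $L_\nu$. Let $\Fcal_n$
$(n<\omega)$ list the sets in $L_\nu$ which consist of blocks with domain
contained in $\delta$ and have a member above each $\eta<\delta$. Let
$\delta_n$ increase to $\delta$, and choose $\sigma_n\in\Fcal_n$ above
$\delta_n$ and above the domains of the earlier choices. The union of the
$\sigma_n$, extended by the value $\emptyset$, satisfies 1 and contains a
member of each $\Fcal_n$. Let $\ell_\delta$ be the $<_L$-least function with
these two properties. In the situation of 2, $M$ collapses to a level of $L$ in
which $\delta$ is uncountable, so $\Fcal\cap M$ is one of the $\Fcal_n$.
\end{proof}

Call a real $y$ \emph{good} if for each countable limit $\delta$ we have
$\ell_\delta(\xi)\subseteq y$ for all but finitely many
$\xi\in Z(y)\cap\delta$. Here $\subseteq$ means ``is an initial segment of.''
For a partial function $\rho$ from $\omega_1$ to $2^\omega$, put
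\[
U_\rho=\{(\zeta,n):\zeta\in\dom\rho,\ n\in\rho(\zeta)\}\cup
\{(\zeta,\omega+\xi):\zeta\in\dom\rho,\ \Psi(\rho(\zeta),\xi)\}.
\]

\begin{defn}
$\Qcal$ consists of the tuples $p=(\rho,s,u,z,d)$ such that $\rho$ maps a
countable ordinal into $2^\omega$, $s\in2^{<\omega}$, $u$ is a finite subset of
$U_\rho$, $z$ is a finite partial function from $\omega_1$ to $2$, and $d$ is a
finite set of countable limit ordinals. We put $p'\leq p$ if each entry of $p'$
includes the corresponding entry of $p$ and:
\begin{enumerate}[(i)]
\item $s'(k)=0$ whenever $|s|\leq k<|s'|$ and $k$ belongs to some
$a_{\zeta,\xi}$ with $(\zeta,\xi)\in u$ or to some $b_\xi$ with $z(\xi)=1$;
\item $\ell_\delta(\xi)\subseteq s'$ whenever $\delta\in d$,
$\xi\in\delta\setminus\dom z$ and $z'(\xi)=1$.
\end{enumerate}
\end{defn}

The first entries form a $\sigma$-closed forcing $\Ccal$, which adds a
surjection $R$ from $\omega_1$ onto the reals. The order $\Qcal$ is dense in
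$\Ccal*\dot\Qcal^R$, where $\Qcal^R$ consists of the tuples $(s,u,z,d)$ with
$u\subseteq U_R$. The \emph{generic real} $y$ is the union of the stems $s$.

\begin{lem}\label{basic}
$\Qcal^R$ is c.c.c., and so $\Qcal$ is proper. The generic real $y$ is new and
good, $U(y)=U_R$, $R^y=R$, and the union of the functions $z$ in the generic
filter is the characteristic function of $Z(y)$. The generic filter is computed
from $y$ and $\Qcal$ by an absolute definition.
\end{lem}

\begin{proof}
Let $r_i=(s,u_i,z_i,d_i)$ $(i<\omega_1)$ have a common stem. We may assume that
the sets $\dom z_i\cup d_i$ form a $\Delta$-system whose root $\Delta$ lies
below the remaining parts $v_i$, that $z_i\rest\Delta$ is constant, and that
$v_j$ lies above $j$ and above $v_i$ for $i<j$. For a limit $j$, only finitely
many $\xi<j$ have $\ell_\delta(\xi)\ne\emptyset$ for some
$\delta\in d_j\cap v_j$. By pressing down, a single $\eta$ bounds these $\xi$
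for stationarily many $j$. Take $i>\eta$, and then such a $j>i$ with
$v_i\subseteq j$. The entrywise union of $r_i$ and $r_j$ extends both.

In $\Qcal^R$ one can always add an element of $U_R$ to $u$, add a limit ordinal
to $d$, or extend $z$ by the value $0$. By almost disjointness one can also
extend $s$ by either value at arbitrarily large elements of any
$a_{\zeta,\xi}$ or $b_\xi$ not mentioned in (i). The assertions about $y$
follow by density.

Say that $p$ is \emph{true of $y$} if $\rho\subseteq R^y$, $s\subseteq y$, $z$
is contained in the characteristic function $\chi$ of $Z(y)$, and (i) and (ii)
hold with $y$ and $\chi$ in place of $s'$ and $z'$. Members of the generic
filter are true of $y$. Two conditions true of $y$ are compatible: take their
entrywise union, with a long initial segment of $y$ as the stem. So the generic
filter is the set of conditions true of $y$.
\end{proof}

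The definition of $\Qcal$ is not Borel, since it refers to countable ordinals
and to $L$. This can be repaired without changing the generic extension. The
point is that an incorrect code can be exposed by a real and then ignored.

\begin{lem}\label{borel}
There is a Borel partial order $\Bcal$, coded in $L$, which is forcing
equivalent to $\Qcal$ in every extension of $L$ preserving $\omega_1$.
\end{lem}

\begin{proof}
A \emph{code} for $p\in\Qcal$ is a real which describes the following:
\begin{itemize}
\item a well-ordering of $\omega$ longer than all ordinals occurring in $p$;
\item a copy of $p$, of the sets $a_{\zeta,\xi}$ and $b_\xi$ mentioned in (i),
and of the functions $\ell_\delta$ for $\delta\in d$, with ordinals replaced by
the corresponding integers;
\item a witness to the $\Sigma^1_2$ statement that the preceding data are as
described.
\end{itemize}
The set $D$ of codes is $\Pi^1_1$.

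Finitely many conditions have a lower bound iff their entrywise union, with a
suitable stem, is one. This is arithmetical in their codes together with the
isomorphisms of the coded well-orderings onto initial segments of the longest
one. So there is a $\Sigma^1_1$ property $C$ of finite sets of reals which, for
subsets of $D$, expresses that the coded conditions have a lower bound. Let $S$
be the collection of all finite sets $e$ of reals such that every
$e'\subseteq e$ satisfies $e'\not\subseteq D$ or $C(e')$. Then $S$ is
$\Sigma^1_1$, and $e\in S$ iff the conditions coded in $e\cap D$ have a lower
bound.

Write $S$ as the projection of a Borel set of pairs $(e,w)$. Let $\Bcal$ be
this set, with $(e',w')<(e,w)$ iff $e'\supsetneq e$, and with a largest element
adjoined. Send $(e,w)$ to the meet, in the Boolean completion of $\Qcal$, of
the conditions coded in $e\cap D$. This map preserves order, takes nonzero
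values, and has dense range. If the images of $(e,w)$ and $(e',w')$ are
compatible, then $e\cup e'\cup\{x\}\in S$ for any $x\notin D\cup e\cup e'$, so
the two conditions are compatible. Thus the map is a dense embedding.
\end{proof}

Let $\Pcal$ be the countable support iteration of $\Bcal$ of length $\omega_2$
over $L$. Inductively, each $\Pcal_\gamma$ is proper and the next iterand is
equivalent to $\Qcal$ as computed in $L[G_\gamma]$. Hence $\Pcal$ is proper and
(I1)--(I3) apply. We use Lemma \ref{borel} to regard elements of $\Qcal$ as
conditions of the iterands. Let $y_\gamma$ be the generic real added at stage
$\gamma$, and put $Z_\gamma=Z(y_\gamma)$.

Our next aim is to define the set of all $y_\gamma$ in $L[G]$. For this we show
that the $\ell_\delta$ retain their guessing property, except where the
goodness of the $y_\gamma$ forbids it.

\begin{defn}
A block $\sigma$ \emph{respects} $\gamma$ if $\sigma(\xi)\subseteq y_\gamma$
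for all $\xi\in Z_\gamma\cap\dom\sigma$. A set of blocks is
\emph{$\beta$-large} if, for every $\eta<\omega_1$ and every countable
$w\subseteq\beta$ in $L$, it has a member above $\eta$ which respects all
$\gamma\in w$.
\end{defn}

Notice that the members of a $\beta$-large set which are above a given $\eta$
again form a $\beta$-large set.

\begin{lem}\label{preserve}
Let $M\prec L_\theta$ be countable with $\Pcal\in M$. Put
$\delta=M\cap\omega_1$ and fix $\gamma^*\in M\cap\omega_2$. For
$\beta\in M\cap(\omega_2+1)$, call $q\in\Pcal_\beta$ \emph{suitable} if it is
$(M,\Pcal_\beta)$-generic and forces:
\begin{enumerate}
\item every $\beta$-large set in $M[G_\beta]$ has a member contained in
$\ell_\delta$;
\item for $\gamma\in M\cap\beta$, $\delta\in Z_\gamma$ iff $\gamma=\gamma^*$.
\end{enumerate}
Then every $p\in\Pcal\cap M$ has a suitable extension.
\end{lem}

\begin{proof}
The trivial condition of $\Pcal_0$ is suitable by Lemma \ref{ladder}. So it is
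enough to prove the following by induction on $\beta\in M\cap(\omega_2+1)$.
\begin{quote}
Let $\gamma<\beta$ be in $M$ and let $q\in\Pcal_\gamma$ be suitable. Suppose
that $q$ forces $\dot p\in\Pcal_\beta\cap M$ and
$\dot p\rest\gamma\in\dot G_\gamma$. Then there is a suitable
$q'\in\Pcal_\beta$ with $q'\rest\gamma=q$ which forces
$\dot p\in\dot G_\beta$.
\end{quote}
In verifying clause 1 we need only consider names in $M$ which are outright
forced to be large, since the set of all blocks is large.

\smallskip\noindent\emph{Limit case.}
Let $\gamma=\gamma_0<\gamma_1<\cdots$ be cofinal in $M\cap\beta$. Let $D_n$ and
$\dot\Fcal_n$ list the dense open subsets of $\Pcal_\beta$ and the names for
$\beta$-large sets which are in $M$. Starting from $q_0=q$ and
$\dot p_0=\dot p$, we construct suitable $q_n\in\Pcal_{\gamma_n}$ forcing
$\dot p_n\in\Pcal_\beta\cap M$ and $\dot p_n\rest\gamma_n\in\dot G_{\gamma_n}$.

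Work in $L[G_{\gamma_n}]$ with $q_n\in G_{\gamma_n}$. Let $\Fcal^*$ be the set
of blocks $\sigma$ such that some $p'\leq p_n$ in $D_n$ with
$p'\rest\gamma_n\in G_{\gamma_n}$ forces $\sigma\in\dot\Fcal_n$. If
$G_{\gamma_n}$ is extended to a generic $G_\beta$ containing $p_n$, then
$\dot\Fcal_n[G_\beta]\subseteq\Fcal^*$. Hence $\Fcal^*$ is $\gamma_n$-large. As
it belongs to $M[G_{\gamma_n}]$, it has a member
$\sigma\subseteq\ell_\delta$. This $\sigma$ is in $M$, and so it has a witness
$p_{n+1}$ in $M[G_{\gamma_n}]\cap L=M$. Obtain $q_{n+1}$ by applying the
induction hypothesis to $q_n$ and $\dot p_{n+1}\rest\gamma_{n+1}$. By (I1), the
condition $q'=\bigcup_nq_n$, extended trivially to $\beta$, forces every
$\dot p_n$ into $\dot G_\beta$. It is therefore suitable.

\smallskip\noindent\emph{Successor case.}
We may assume that $\beta=\gamma+1$. Work in $L[G_\gamma]$ with
$q\in G_\gamma$, put $K=M[G_\gamma]$, and choose an element of $\Qcal\cap K$
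below $p(\gamma)$. Let $\rho_0$ be its first entry.

If $\rho\in\Ccal\cap K$ and $\dot\Fcal\in K$ is a $\Ccal$-name for a
$\gamma$-large set, then the blocks forced into $\dot\Fcal$ by some extension
of $\rho$ form a $\gamma$-large set in $K$. So some extension of $\rho$ in $K$
forces a block contained in $\ell_\delta$ into $\dot\Fcal$. Build a sequence
$\rho_0\subseteq\rho_1\subseteq\cdots$ of elements of $\Ccal\cap K$ which does
this for every such name and meets all dense subsets of $\Ccal$ in $K$. Let
$q'(\gamma)$ be obtained from the chosen condition by replacing $\rho_0$ with
$\bigcup_n\rho_n$, and by putting $z(\delta)=1$ if $\gamma=\gamma^*$ and
$z(\delta)=0$ otherwise. This is an extension, since the $d$-part of the chosen
condition lies below $\delta$. It secures clause 2, and it is $K$-generic
because $\Qcal^R$ is c.c.c.

Let $R\supseteq\bigcup_n\rho_n$ be generic and put $K'=K[R]$. Then
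$K'\cap L=M$, and every $\gamma$-large set in $K'$ has a member contained in
$\ell_\delta$. Let $\dot\Fcal\in K'$ be a $\Qcal^R$-name for a
$(\gamma+1)$-large set. To finish, we show that every $r\in\Qcal^R$ has an
extension forcing a block contained in $\ell_\delta$ into $\dot\Fcal$.

By extending $r=(s,u,z,d)$, we may assume that there is a block $\sigma$ above
$\delta$ which $r$ forces to be in $\dot\Fcal$ and to respect every element of
$M\cap(\gamma+1)$. Extending further, we may assume that
$\dom\sigma\subseteq\dom z$ and that $s$ is longer than all values of $\sigma$.
As $\sigma$ is forced to respect $\gamma$, we have $\sigma(\xi)\subseteq s$
whenever $\xi\in\dom\sigma$ and $z(\xi)=1$.

Put $z_0=z\rest\delta$. Let $\Fcal^*$ be the set of blocks $\tau$ for which
there is an $r'=(s,u',z',d')\in\Qcal^R$, with the same stem $s$, such that:
\begin{itemize}
\item $z_0\subseteq z'$ and $\dom\tau=\dom z'\setminus\dom z_0$;
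\item $\tau(\xi)\subseteq s$ whenever $\xi\in\dom\tau$ and $z'(\xi)=1$;
\item $r'$ forces $\sigma'\in\dot\Fcal$ for some $\sigma'\subseteq\tau$.
\end{itemize}
Then $\Fcal^*\in K'$. Extend $\sigma$ to $\dom z\setminus\delta$ by the value
$\emptyset$. The resulting block is in $\Fcal^*$, as witnessed by $r$. It is
above $\delta$ and respects all elements of $M\cap\gamma$. So the requirement
in the definition of $\gamma$-largeness holds for all $\eta$ and $w$ in $K'$.
By elementarity, $\Fcal^*$ is $\gamma$-large.

Choose $\eta<\delta$ above $\dom z_0$, above $d\cap\delta$, and above the
finitely many $\xi<\delta$ such that $\ell_{\delta'}(\xi)\ne\emptyset$ for some
$\delta'\in d$ greater than $\delta$. There is a $\tau\in\Fcal^*$ above $\eta$
with $\tau\subseteq\ell_\delta$. Choose witnesses $r'$ and $\sigma'$ for it in
$K'$, and put
\[
r''=(s,\ u\cup u',\ z\cup z',\ d\cup d').
\]
The ordinals in $r'$ are below $\delta$, and
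$\dom z\setminus\dom z'$ is disjoint from $\delta$. So $r''$ is a condition
extending $r'$. To see that $r''\leq r$, we check (ii) for $\delta'\in d$ and
$\xi\in\dom\tau$ with $z'(\xi)=1$. If $\delta'<\delta$, then $\xi>\delta'$ and
there is no requirement. If $\delta'>\delta$, then
$\ell_{\delta'}(\xi)=\emptyset$. If $\delta'=\delta$, then
$\ell_\delta(\xi)=\tau(\xi)\subseteq s$. Thus $r''$ extends $r$ and forces the
block $\sigma'\subseteq\ell_\delta$ into $\dot\Fcal$.
\end{proof}

For the remainder of the section we work in $L[G]$.

\begin{lem}\label{recognize}
The set $Y=\{y_\gamma:\gamma<\omega_2\}$ is definable over $H(\omega_1)$. In
fact, $y\in Y$ iff $y$ is good and $Z(y)\setminus\bigcup_{y'\in T}Z(y')$ is
uncountable for every countable set $T$ of good reals with $y\notin T$.
\end{lem}

\begin{proof}
We first draw two conclusions from Lemma \ref{preserve}.
\begin{enumerate}[(A)]
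\item If $y$ is good, $v\in2^{<\omega}$ and $v\not\subseteq y$, then all but
countably many points of $Z(y)$ are covered by countably many sets $Z_\gamma$
with $v\not\subseteq y_\gamma$.
\item If $w\subseteq\omega_2$ is countable and $\gamma^*\notin w$, then
$Z_{\gamma^*}\setminus\bigcup_{\gamma\in w}Z_\gamma$ is uncountable.
\end{enumerate}
If (A) fails for $y$ and $v$, then the blocks $\{(\xi,v)\}$ with $\xi\in Z(y)$
form an $\omega_2$-large set. Let $p$ force that $\dot y$ and $v$ are such a
counterexample, and take a suitable $q\leq p$ for a model $M$ containing $p$
and $\dot y$. Apply clause 1 to the part of this large set above each
$\eta<\delta$. We see that $q$ forces $\ell_\delta(\xi)=v$ for infinitely many
$\xi\in Z(\dot y)\cap\delta$, contrary to goodness.

For (B), properness allows us to assume that $w\in L$. Given a condition $p$
and $\eta<\omega_1$, take a suitable $q\leq p$ for a model $M$ containing $p$,
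$w$, $\gamma^*$ and $\eta$. By clause 2, $q$ forces that $\delta>\eta$ lies in
the set in question.

Now let $y\notin Y$ be good. By (A), with any $v\not\subseteq y$, there is a
countable $T\subseteq Y$ violating the stated condition. Conversely, let
$y=y_{\gamma^*}$ and let $T$ be a countable set of good reals omitting $y$. For
$y'\in T$, apply (A) to $y'$ and an initial segment $v$ of $y$ with
$v\not\subseteq y'$. This covers all but countably much of $Z(y')$ by countably
many $Z_\gamma$ with $\gamma\ne\gamma^*$. The stated condition now follows from
(B).
\end{proof}

Call a relation on $\omega_1$ \emph{simple} if it is $\Sigma_1$ in a real. By
means of a $\Delta_1$ pairing function, we identify relations on $\omega_1$
with subsets of $\omega_1$.

\begin{lem}\label{closure}
\begin{enumerate}
\item Every simple set has the form $\{\xi:(\zeta,\omega+\xi)\in U(y)\}$ for
some real $y$ and some $\zeta<\omega_1$.
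\item Every relation on $\omega_1$ which is definable with parameters over
$H(\omega_1)$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
Write the simple set as $\{\xi:\Psi(x,\xi)\}$, and take $\beta<\omega_2$ with
$x\in L[G_\beta]$. By Lemma \ref{basic}, assertion 1 holds with $y=y_\beta$ and
any $\zeta$ such that $R^y(\zeta)=x$.

It follows that simple relations are closed under complements. They are clearly
closed under existential quantification over $\omega_1$, and hence under
universal quantification as well.

The sets $H(\omega_1)^{L[G_\beta]}$ $(\beta<\omega_2)$ have size $\omega_1$.
They form a chain with union $H(\omega_1)$ which is continuous at cofinality
$\omega_1$. So, given a definition, we can choose $\beta$ such that
$H(\omega_1)^{L[G_\beta]}$ contains its parameters and is an elementary
submodel of $H(\omega_1)$. Since hereditarily countable sets are coded by
reals, the definition can be written as a string of quantifiers over reals
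followed by a $\Delta_1$ matrix with a real parameter. Evaluate it in
$H(\omega_1)^{L[G_\beta]}$, whose reals are exactly the $R^{y_\beta}(\zeta)$.
The quantifiers become quantifiers over $\zeta<\omega_1$, and by absoluteness
the matrix becomes a simple relation. This proves 2.
\end{proof}

\begin{lem}\label{all}
Every subset of $\omega_1$ is simple.
\end{lem}

\begin{proof}
Fix $\beta<\omega_2$ and put $R=R^{y_\beta}$. The members of $Y$ in the range
of $R$ are the $y_\gamma$ with $\gamma<\beta$. Let $I$ be the set of their
least $R$-indices, ordered by $\prec$ according to $\gamma$. We have
$\gamma<\gamma'$ iff $y_\gamma$ is in the range of $R^{y_{\gamma'}}$. So
$(I,\prec)$ is simple by Lemmas \ref{recognize} and \ref{closure}. This has two
consequences. First, there are simple well-orderings of all lengths below
$\omega_2$. Second, if a real $x$ computes $y_\beta$ and the parameter defining
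$(I,\prec)$, then $\<y_\gamma:\gamma<\beta\>\in L[x]$. By Lemma \ref{basic} and
(I1), $G_\beta$ can be recovered recursively from this sequence, and so
$G_\beta\in L[x]$.

Let $X\subseteq\omega_1$. By (I3) and what we have just shown, $X\in L[x]$ for
some real $x$. By condensation, $X\in L_\eta[x]$ for some $\eta$ with
$\omega_1<\eta<\omega_2$. It remains to carry out the construction of
$L_\eta[x]$ within the class of simple relations.

We observe that this class is closed under transfinite recursion. Suppose that
$\<T_j\>$ is a sequence of subsets of $\omega_1$, indexed by a simple
well-ordering $\lhd$. Suppose also that $T_j$ is defined over $H(\omega_1)$, by
a fixed formula with parameters, from $j$ and a predicate for
$\<T_k:k\lhd j\>$. We show by induction on $j$ that $\<T_k:k\unlhd j\>$ is
simple. By the induction hypothesis, $\<T_k:k\lhd j\>$ is the union of all
simple relations which obey the recursion on an initial segment below $j$. This
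union is definable over $H(\omega_1)$, because $\Psi$ turns quantification over
simple relations into quantification over reals. Hence $\<T_k:k\unlhd j\>$ is
definable, and it is simple by Lemma \ref{closure}. The same argument then
shows that the whole sequence is simple.

Fix a simple well-ordering $(I,\prec)$ of type $\eta$ and let $|i|$ denote the
rank of $i\in I$. Consider the usual ramified language for $L_\eta[x]$. A term
of level $i$ is a triple $(i,\varphi,\bar t\,)$, where $\varphi$ is a formula
and $\bar t$ is a finite tuple of terms of lower level. It denotes the subset
of $L_{|i|}[x]$ which $\varphi$ defines from the denotations of $\bar t$. Terms
are finite objects built from countable ordinals, and so are coded by countable
ordinals. Let $T_{i,n}$ be the set of pairs $(\varphi,\bar t\,)$ such that
$\varphi$ has length at most $n$, the terms in $\bar t$ have level below $i$,
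and $L_{|i|}[x]\models\varphi(\bar t\,)$. The standard truth clauses define
$T_{i,n}$ by a recursion of the above kind along the lexicographic order of
$I\times\omega$. Indeed, atomic statements reduce to statements of lower level,
and quantifiers range over terms of level below $i$. So the truth relation is
simple.

The set $X$ is denoted by a term. The ordinal $|i|$ is denoted by the term of
level $i$ given by the formula ``is an ordinal.'' For countable $\xi$, the
relation $|i|=\xi$ is definable over $H(\omega_1)$ from $\prec$. Therefore $X$
is definable over $H(\omega_1)$ from the truth relation, and is simple by Lemma
\ref{closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have seen that $\Pcal$ is proper and adds a real at each step. Let $(A,B,E)$
be a Borel invariant in $L[G]$ and fix a Borel surjection $\pi:2^\omega\to A$.
Suppose that $t\in2^\delta$ takes the value $1$ at an infinite ordinal, and
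that $\omega+\zeta$ is the least such ordinal. Put
\[
F(t)=\pi\bigl(\{n:(\zeta,\ \omega+\omega\cdot\delta+n)\in
U(t\rest\omega)\}\bigr).
\]
Let $F$ be constant on the remaining $t$. Then $F$ is Borel on each $2^\delta$.

Given $g:\omega_1\to B$, choose reals $x_\delta$ such that
$\pi(x_\delta)\,E\,g(\delta)$ fails. By Lemmas \ref{all} and \ref{closure},
there are $y$ and $\zeta$ with
\[
\{\omega\cdot\delta+n:\delta<\omega_1,\ n\in x_\delta\}
=\{\xi:(\zeta,\omega+\xi)\in U(y)\}.
\]
Let $f\rest\omega=y$, and let $\omega+\zeta$ be the only infinite ordinal at
which $f$ is $1$. Then $F(f\rest\delta)=\pi(x_\delta)$ for all
$\delta>\omega+\zeta$, so $g$ guesses $f$ only boundedly often. Hence
$\diamondsuit(A,B,E)$ fails.
\end{proof}

\begin{remark}
The lottery sum of countably many copies of $\Bcal$ is Borel and homogeneous,
and it has the same generic extensions as $\Bcal$. Its iteration over $L$ is
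proper, and so forces $\diamondsuit(2,2,\ne)$ by Theorem \ref{old}.
\end{remark}

The proof of Lemma \ref{borel} yields only an analytic compatibility relation.
Also, we have made no attempt to minimize the hypothesis of Theorem
\ref{main}(b). We leave two questions open.

\begin{question}
Does $\ZFC$ prove the conclusion of Theorem \ref{main} for iterations of
nontrivial proper Borel forcing notions whose compatibility relations are
Borel?
\end{question}

\begin{question}
What is the consistency strength of the assertion that the conclusion of
Theorem \ref{main} holds for all proper iterations of nontrivial Borel forcing
notions, in every generic extension?
\end{question}

\end{document}
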